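# Scalar radiation from the spherical collapse of matter in a rolling quintessence or phantom-like field

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been proposed, from the matching of a closed Friedmann-Lemaître-Robertson-Walker (FLRW) patch to a generalized Vaidya spacetime, that dark matter collapsing in scalar field dark energy must radiate. We show that this matching gives zero flux at the boundary, and then establish the radiation from the full Einstein-dust-scalar equations in spherical symmetry. The potential is arbitrary, the kinetic term has either sign, and the inhomogeneity need not be small. A compensated patch growing from an adiabatic primordial curvature perturbation sends a scalar wave into the background if and only if the field rolls. The wave recorded by a single exterior observer determines the primordial profile of every shell that the observer has seen, and the signal and the profile bound each other. Corresponding results hold for data on a regular slice, including a slice in the collapsing phase. For an initially uniform rolling field we also obtain the amplitude of the wave front in closed form.

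## I. Introduction

In the top-hat picture of structure formation [1], an over-dense sphere evolves independently of the universe around it. For dust, with or without a cosmological constant, this isolation can be exact. A Lemaître-Tolman-Bondi (LTB) region whose excess mass is compensated near its edge leaves the FLRW exterior unchanged. Dynamical dark energy carries waves, so it is natural to ask whether such isolation survives.

Saha, Dey and Bhattacharya [2] studied a closed FLRW patch containing dust and a quintessence or phantom-like field with potential $V_0e^{-\lambda\phi}$. They matched it to a generalized Vaidya spacetime and concluded that collapsing structures radiate, which they proposed as an observational signature. Later work on coupled dark sectors uses the same construction [3]. In these models the interior is assumed homogeneous, and the exterior matter is an auxiliary fluid.

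The inhomogeneous problem has been treated in linear theory [4], by matched asymptotic expansions [5], and numerically [6,7]. Wave terms appear in Ref. [5] but drop out at the order retained. The simulations of Ref. [6] show an outward transfer of scalar momentum for two potentials. It is also known that an inhomogeneous scalar field is incompatible with the LTB form of the metric [8]. These results leave open whether a suitable compensating layer can confine the disturbance. To our knowledge it has not been proved that radiation is unavoidable, or that it identifies its source.

We prove both statements for the nonlinear equations. We use the idea of Bukhgeim and Klibanov [9]: differentiate in time until the unknown source becomes an initial value, and then apply an exponentially weighted estimate. Here the source is the dust, which also determines the metric, and the initial surface may be the big bang. The observation is passive, unlike the inverse problem for Einstein-scalar fields with controlled sources in Ref. [10].

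The paper is arranged as follows. Section II examines the Vaidya matching. Section III gives the field equations and initial data. Section IV derives the estimates, Sec. V contains the results, and Sec. VI concludes. Existence of the solutions is shown in the Appendix. We set $8\pi G=c=1$.

## II. Flux at the boundary of a homogeneous patch

Let $R(t)$ be the areal radius of the comoving boundary, $p_\phi$ the interior pressure, and $M(v,r_v)$ the exterior mass function. The junction conditions of Ref. [2] identify $M$ with the interior Misner-Sharp mass and give $M_{,r_v}=M/R+R\ddot R$. The interior equations give $\ddot R=-M/R^2-p_\phi R/2$ and $\dot M=-p_\phi R^2\dot R/2$. Hence $M_{,r_v}=-p_\phi R^2/2$, and

$$
M_{,v}\,\dot v=\dot M-M_{,r_v}\dot R=0 . \tag{1}
$$

Since the boundary is timelike, $\dot v\neq0$. The density of null radiation, $-2M_{,v}/r_v^2$, therefore vanishes on it. The change in mass is work done by the pressure.

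Equation (1) is an instance of the standard continuity of energy flux across a junction (compare Ref. [11]). It shows that a nonzero boundary pressure does not imply emission through the boundary. To decide whether a patch radiates, we must use the same matter equations inside and outside it.

## III. Inhomogeneous collapse of dust and a scalar field

### A. Field equations

In coordinates comoving with the dust,

$$
ds^2=-dt^2+X^2dr^2+R^2d\Omega^2 . \tag{2}
$$

The scalar field is minimally coupled and has a smooth potential $V$. Its kinetic term has sign $\epsilon=+1$ for quintessence and $\epsilon=-1$ for a phantom. With $D=X^{-1}\partial_r$, define

$$
\Pi=\dot\phi,\quad \Psi=D\phi,\quad U=\dot R,\quad \Gamma=DR,\quad H=\dot X/X,\quad \theta=H+2U/R .
$$

The mass is $m=R(1+U^2-\Gamma^2)/2$, and $\rho$ is the dust density. The total density, radial pressure and outward energy flux are

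$$
\mu=\rho+\tfrac\epsilon2(\Pi^2+\Psi^2)+V,\qquad \mathcal P=\tfrac\epsilon2(\Pi^2+\Psi^2)-V,\qquad J=-\epsilon\Pi\Psi .
$$

The variables $\mathbf z=(\phi,R,X,\rho,U,\Gamma,\theta)$ obey ordinary differential equations along the dust lines:

$$
\begin{gathered}
\dot\phi=\Pi,\qquad \dot R=U,\qquad \dot X=HX,\qquad \dot\rho=-\theta\rho,\\
\dot U=-\frac m{R^2}-\frac{R\mathcal P}2,\qquad \dot\Gamma=\frac{RJ}2,\qquad
\dot\theta=-H^2-\frac{2U^2}{R^2}-\frac\rho2-\epsilon\Pi^2+V .
\end{gathered}\tag{3}
$$

For $P=\Pi-\Psi$ and $Q=\Pi+\Psi$, the Klein-Gordon equation gives

$$
\begin{aligned}
(\partial_t+D)P&=-\theta P+2\Psi(\Gamma-U)/R-\epsilon V_{,\phi},\\
(\partial_t-D)Q&=-\theta Q+2\Psi(\Gamma+U)/R-\epsilon V_{,\phi}.
\end{aligned}\tag{4}
$$

The constraints are

$$
DR=\Gamma,\quad DU=H\Gamma+\frac{RJ}2,\quad D\Gamma=HU+\frac m{R^2}-\frac{R\mu}2,\quad D\phi=\Psi . \tag{5}
$$

### B. Data on a regular slice

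At $t=0$ we take $r$ to be proper distance, so that $X=1$. The free functions are $\phi_0(r)$, $\Pi_0(r)$, $\rho_0(r)$ and $\theta_0(r)$. Equations (5) then fix $R,U,\Gamma$ from their values at one radius. We say that the field is *rolling* in either of two cases:

- **(R1)** Its gradient is timelike: $|\Pi_0|>|\Psi_0|$.
- **(R2)** It is released from rest on a slope: $\phi_0$ is constant, $\Pi_0=0$ and $V_{,\phi}(\phi_0)\ne0$.

### C. Data at the big bang

A wave produced by regular data might be blamed on the choice of the initial scalar profile. We therefore also treat the adiabatic growing mode, which starts from an isotropic singularity [12]. Put $t=\tau^3/3$ and

$$
ds^2=\tau^4(-d\tau^2+x^2dr^2+y^2d\Omega^2). \tag{6}
$$

At $\tau=0$ let $x=1$, $y=Y(r)$ and $\phi=\phi_0$, a constant. The only free function is the primordial metric $dr^2+Y^2d\Omega^2$. Its scalar curvature is

$$
\mathcal R=2(1-Y_{,r}^2)/Y^2-4Y_{,rr}/Y .
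$$

The flat background has $Y=r$. A closed FLRW core joined to it by any smooth layer is one example. For these data, rolling means $V_{,\phi}(\phi_0)\neq0$.

In this setting a prime denotes $\partial_\tau$, and $D=x^{-1}\partial_r$. Define

$$
\xi=\ln\frac{xy^2}{Y^2}=\tau^2Z,\quad W=Z',\quad \frac{y'}y=\tau b,\quad K=\frac{1-\Gamma^2}{y^2},\quad \pi=\phi',\quad \chi=D\phi .
$$

Then $\rho=12\tau^{-6}e^{-\xi}$ and $\alpha\equiv x'/x=\tau(2Z+\tau W-2b)$. Equations (3) and (4) become

$$
\begin{aligned}
\Gamma'&=-\tfrac\epsilon2y\pi\chi,\\
\tau b'+5b&=-\tfrac12K-\tfrac32\tau^2b^2-\tfrac\epsilon4(\pi^2+\chi^2)+\tfrac12\tau^4V,\\
W'+\frac{6W}\tau&=\frac{6(1-e^{-\xi}-\xi)}{\tau^4}-\frac{\alpha^2+\epsilon\pi^2}{\tau^2}-2b^2+\tau^2V,
\end{aligned}\tag{7}
$$

$$
\pi'+\frac{4\pi}\tau-D\chi=-\xi'\pi+\frac{2\Gamma\chi}y-\epsilon\tau^4V_{,\phi},\qquad \chi'-D\pi=-\alpha\chi . \tag{8}
$$

Put $\hat b=b+K/10$ and $\mathbf v=(y,\Gamma,Z,W,\hat b,\phi,\pi/\tau,\chi/\tau)$. Since $K'=-2\Gamma\Gamma'/y^2-2\tau bK$, the system has the form

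$$
\mathbf v'+\frac{\mathsf M}\tau\mathbf v=\mathsf A\,\mathbf v_{,r}+\mathbf F,\qquad \mathsf M=\mathrm{diag}(0,0,0,6,5,0,5,1). \tag{9}
$$

Here $\mathbf F$ is a smooth function of $(\tau,\mathbf v)$. The symmetric matrix $\mathsf A$ couples only the last two components, with entry $1/x$. The constraints require

$$
\mathbf v(0)=(Y,\,Y_{,r},\,-\mathcal R/40,\,0,\,0,\,\phi_0,\,0,\,0).
$$

The Appendix shows that every smooth $Y>0$ gives a unique local solution that is smooth up to $\tau=0$. Its density contrast begins as $\mathcal R\tau^2/40\propto t^{2/3}$. Comparing powers of $\tau$ in Eq. (8) gives

$$
\phi=\phi_0-\frac{\epsilon V_{,\phi}(\phi_0)}{54}\tau^6+O(\tau^8), \tag{10}
$$

and this expansion may be differentiated in $r$ and $\tau$.

## IV. Propagation of the difference between two solutions

Consider two solutions with the same $V$, $\epsilon$ and initial scalar data, all of whose data coincide for $r\ge r_o$. An observer sits at $r_o$. A tilde marks the second solution, and $\delta f=f-\tilde f$. The operator $D$ and the light rays refer to the first solution. For regular data, $(\tau,x)$ will stand for $(t,X)$.

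Fix a shell $r_1<r_o$ whose outgoing ray, emitted at $\tau=0$, reaches the observer at $\tau=T$. Let $\Lambda$ be the part of the causal past of that event with $\tau\geq0$. We assume that both solutions are smooth on $\Lambda$, with positive metric coefficients $X,R$ (or $x,y$). Constants $C$ depend on $\Lambda$ and on bounds for the solutions, and finitely many of their derivatives, there.

We measure the difference of the data by

$$
\Delta(r)=\begin{cases}|\delta\rho_0|+|\delta\theta_{0,r}|&\text{(regular slice)},\\ |\delta\mathcal R|&\text{(big bang)},\end{cases}
\qquad I(r)=\int_r^\infty\Delta\,dr' .
$$

Integrate Eq. (5), or the equation defining $\mathcal R$, inward from $r_o$. Gronwall's inequality shows that initially $\delta\theta_0,\delta R,\delta U,\delta\Gamma=O(I)$ in the first case, and $\delta Y,\delta Y_{,r}=O(I)$ in the second.

### A. A weighted estimate

For smooth functions $p,q$ on $\Lambda$, put

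$$
\mathcal N(\tau,r)=\Delta(r)+I(r)+\max_{0\le\sigma\le\tau}(|p|+|q|)(\sigma,r).
$$

**Lemma.** *Suppose that*

$$
|(\partial_\tau+D)p|+|(\partial_\tau-D)q|\le C\mathcal N,\qquad (|p|+|q|)_{\tau=0}\le C(\Delta+I). \tag{11}
$$

*Then $|p|+|q|\le C\max\Delta$ on $\Lambda$. Further, let $h$ be the maximum on the observer's worldline of $|p+q|/2$, or alternatively of $|p-q|/2$. Put $L=2\max x$, $w_0=e^{-\kappa L(r_o-r)_+}$ and $\mathcal D=\max w_0\Delta$. For all large $\kappa$,*

$$
w_0\big(|p(0,r)|+I(r)\big)\le Ch+C\mathcal D/\kappa , \tag{12}
$$

*with $C$ independent of $\kappa$.*

*Proof.* Let $N_1=\max e^{-\kappa\tau}(|p|+|q|)$. Integrating Eq. (11) along the rays from $\tau=0$ gives $N_1\le C\max\Delta+CN_1/\kappa$. Taking $\kappa$ large proves the first statement.

Now let $w=e^{-\kappa\tau}w_0$ and $N=\max w(|p|+|q|)$. Direct integration gives $w_0I\le\mathcal D/(\kappa L)$. Since $w$ decreases with $\tau$, we have $w\mathcal N\le C(N+\mathcal D)$. Write $e=(N+\mathcal D)/\kappa$.

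Along ingoing rays $d\ln w/d\tau\le-\kappa$. Forward integration gives $w|q|\le C\mathcal D+Ce$ everywhere. For $r\ge r_o$ these rays start where $q=0$, so there $w|q|\le Ce$. It follows that $w|p|\le2h+Ce$ on the observer's worldline.

Along outgoing rays in $r>r_o$ we have $d\ln w/d\tau=-\kappa$. We integrate these forward, from the worldline or from the initial slice, where $p=0$. In $r<r_o$ we have $d\ln w/d\tau=\kappa(L/x-1)\ge\kappa$, and we integrate backward from the worldline. In both regions,

$$
w|p|\le2h+Ce .
$$

Thus $N\le2h+C\mathcal D+Ce$, which gives $N\le C(h+\mathcal D)$ for large $\kappa$. Inserting this in the last display at $\tau=0$ proves Eq. (12). ∎

We now construct $p$ and $q$ for each kind of data.

### B. Regular slice

Take $p=\partial_t^n\delta P$ and $q=\partial_t^n\delta Q$, with $n=2$ in case (R1) and $n=3$ in case (R2).

In case (R1), Eq. (4) at $t=0$ gives

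$$
\delta\dot P=-P\,\delta\theta_0+2\Psi\,\delta\!\left(\frac{\Gamma-U}R\right),\qquad
\delta\dot Q=-Q\,\delta\theta_0+2\Psi\,\delta\!\left(\frac{\Gamma+U}R\right).
$$

Both are $O(I)$. From Eqs. (3) and (5),

$$
\delta\dot\theta=-\tfrac12\delta\rho_0+O(I),\qquad \partial_r\,\delta\!\left(\frac{\Gamma\mp U}R\right)=-\tfrac12\delta\rho_0+O(I).
$$

One time derivative of Eq. (4) then gives $p=-\partial_r\delta\dot P-P\delta\dot\theta+O(I)$ and $q=\partial_r\delta\dot Q-Q\delta\dot\theta+O(I)$ at $t=0$. That is,

$$
p(0,r)=P\,\delta\theta_{0,r}+\tfrac12Q\,\delta\rho_0+O(I),\qquad
q(0,r)=-Q\,\delta\theta_{0,r}+\tfrac12P\,\delta\rho_0+O(I). \tag{13}
$$

In case (R2), put $s=-\epsilon V_{,\phi}(\phi_0)$. Initially $\dot P=\dot Q=s$ and $\ddot P=\ddot Q=-s\theta_0$. The third derivatives of $P$ and $Q$ are $s(\pm\theta_{0,r}-2\dot\theta+\theta_0^2-\epsilon V_{,\phi\phi})$. Hence

$$
p(0,r)=s(\delta\rho_0+\delta\theta_{0,r})+O(I),\qquad q(0,r)=s(\delta\rho_0-\delta\theta_{0,r})+O(I). \tag{14}
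$$

In both cases the time derivatives of $\delta P,\delta Q$ of order below $n$ are initially $O(I)$. They are therefore $O(\mathcal N)$ on $\Lambda$. By Eq. (3) and Gronwall's inequality, so are $\delta\mathbf z$ and its first $n$ time derivatives.

Multiply Eq. (4) by $X$ and subtract its counterpart for the second solution. This expresses $(X\partial_t+\partial_r)\delta P$ and $(X\partial_t-\partial_r)\delta Q$ as linear combinations of $\delta P,\delta Q,\delta\mathbf z$ with smooth coefficients. Applying $\partial_t^n$ gives Eq. (11).

### C. Big bang

The term $4\pi/\tau$ in Eq. (8) prevents the same argument. We remove it by the classical reduction of the Euler-Poisson-Darboux operator to the one-dimensional wave operator. Put $u=\delta\phi$, $E=\tau\partial_\tau$ and

$$
A=(E+1)(E+3)u=\tau^2\delta\pi'+5\tau\delta\pi+3u,\qquad B=\tau(E+3)\delta\chi . \tag{15}
$$

Take $p=\partial_\tau^8(A-B)$ and $q=\partial_\tau^8(A+B)$.

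Write $f\in O_l(\tau^k)$ if $|E^jf|\le C\tau^k\mathcal N$ for $0\le j\le l$. Multiplication by smooth functions preserves these classes. For $i>0$ and $k\geq0$, the inverse

$$
(E+i)^{-1}f=\int_0^1\sigma^{i-1}f(\sigma\tau)\,d\sigma
$$

maps $O_l(\tau^k)$ into $O_{l+1}(\tau^k)$, because $\mathcal N$ is nondecreasing in $\tau$.

By Eq. (10), $A$ and $B$ vanish to order $\tau^8$. Taylor's formula gives $A,B\in O_8(\tau^8)$. Inverting Eq. (15), we find

$$
u\in O_{10}(\tau^8),\qquad \delta\pi,\ \delta\chi\in O_9(\tau^7).
$$

The first five components of Eq. (9) contain no $r$ derivatives. Their differences obey a linear system with smooth coefficients, apart from the term $\mathsf M/\tau$, and with a source in $O_9(\tau^6)$. Since $\mathsf M\ge0$, Gronwall's inequality bounds them by $C\mathcal N$. Applying $E$ repeatedly to that system puts them in $O_9(1)$. The same then holds for $\delta(1/x)$ and $\delta\alpha$. Moreover,

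$$
\delta\xi'=\tau(2\delta Z+\tau\delta W)=-\frac{\tau}{20}\delta\mathcal R+O_9(\tau^2).
$$

The difference of Eq. (8) is $\delta\pi'+4\delta\pi/\tau-D\delta\chi=S_1$ and $\delta\chi'-D\delta\pi=S_2$, where

$$
\begin{aligned}
S_1&=-\tilde\pi\,\delta\xi'-\xi'\delta\pi+2\delta(\Gamma\chi/y)-\epsilon\tau^4\delta V_{,\phi}+\tilde\chi_{,r}\,\delta(1/x),\\
S_2&=\tilde\pi_{,r}\,\delta(1/x)-\delta(\alpha\chi).
\end{aligned}
$$

Equation (10) gives $\tilde\pi=-\epsilon V_{,\phi}(\phi_0)\tau^5/9+O(\tau^7)$, $\tilde\pi_{,r}=O(\tau^7)$ and $\tilde\chi,\tilde\chi_{,r}=O(\tau^8)$. Consequently,

$$
S_1=-\frac{\epsilon V_{,\phi}(\phi_0)}{180}\tau^6\,\delta\mathcal R+O_9(\tau^7),\qquad S_2\in O_9(\tau^7).
$$

Using $D\partial_\tau=\partial_\tau D+\alpha D$, we obtain the identities

$$
\begin{aligned}
A'-DB&=\tau(E+3)S_1-\tau^2\alpha\,D\delta\chi,\\
B'-DA&=\tau(E+5)S_2-\tau^2\alpha\,D\delta\pi+3\tilde\phi_{,r}\,\delta(1/x).
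\end{aligned}
$$

The difference equations show that $D\delta\chi,D\delta\pi\in O_8(\tau^6)$. Hence

$$
A'-DB=-\frac{\epsilon V_{,\phi}(\phi_0)}{20}\tau^7\delta\mathcal R+O_8(\tau^8),\qquad B'-DA\in O_8(\tau^8). \tag{16}
$$

Add and subtract these equations, multiply by $x$, and apply $\partial_\tau^8$. This gives the first inequality in Eq. (11). The coefficient of $\tau^7$ in Eq. (16) gives the second, in the exact form

$$
p(0,r)=q(0,r)=-252\,\epsilon V_{,\phi}(\phi_0)\,\delta\mathcal R(r). \tag{17}
$$

## V. Radiation from the over-dense region

### A. The signal determines the profile

The quantity $h$ of the Lemma is computed from the observer's record of $\phi$ alone, or of $\Psi$ alone. For regular data it is the maximum over $[0,T]$ of $|\partial_t^{n+1}\delta\phi|$ or of $|\partial_t^n\delta\Psi|$ at $r_o$. For big bang data it is the maximum of $|\partial_\tau^8A|$ or of $|\partial_\tau^8B|$ there.

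**Theorem.** *Consider two solutions as in Sec. IV, with a rolling field. Suppose that one of the following holds.*

1. *They have big bang data.*
2. *They have regular data, and either $\delta\theta_0=0$ or $|\delta\rho_0|\le C|\delta\theta_0|$.*
3. *They have regular data with no restriction on the dust. Both are also smooth on the time-reversed counterpart of $\Lambda$ for the same $r_1$, and $h$ is taken over the past and future parts of the worldline.*

*Then*

$$
C^{-1}\max_{[r_1,r_o]}\Delta\ \le\ h\ \le\ C\max_{[r_1,r_o]}\Delta . \tag{18}
$$

*In particular, the records agree if and only if the data agree on $[r_1,r_o]$.*

*Proof.* The upper bound is the first part of the Lemma.

In cases 1 and 2 we claim that $\Delta\le C(|p(0,r)|+I)$. In case 1 this is Eq. (17). In case 2 it follows from Eq. (13) or (14): the coefficients do not vanish, and one of $\delta\theta_{0,r}$ and $\delta\rho_0$ is $O(I)$. Equation (12) now gives $\mathcal D\le Ch+C\mathcal D/\kappa$. Fixing $\kappa$ large and removing the weight proves the lower bound.

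In case 3, time reversal exchanges the two families of rays. With a common $L$, Eq. (12) therefore holds for $q(0,r)$ as well. The linear systems (13) and (14) have determinants of modulus $(P^2+Q^2)/2$ and $2s^2$. Thus $\Delta\le C(|p(0,r)|+|q(0,r)|+I)$, and we conclude as before.

If the records agree, then $h=0$, so $\Delta=0$ and the data agree. Conversely, if $\Delta=0$, then $p=q=0$. Hence $\mathcal N=0$, and all the differences vanish. ∎

Case 2 includes a uniform initial expansion rate, a uniform initial density, and any Lipschitz relation $\rho_0=f(\theta_0)$ shared by the two solutions.

### B. A patch radiates exactly when the field rolls

Call the data a *compensated patch with edge $r_*$* if they equal those of a flat FLRW background for $r\ge r_*$, but differ from them arbitrarily close to $r_*$ on the inside. A bar denotes the background.

**Corollary 1.** *Let a compensated patch have big bang data, or regular data with uniform $\phi_0,\Pi_0$ that satisfy case 2 relative to the background.*

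*If the field is not rolling, the region $r\ge r_*$ remains exactly FLRW.*

*If it is rolling, consider any observer at $r_o\geq r_*$ whom the outgoing ray from the edge reaches at a time $t_*$. At $r_o$, both $\phi-\bar\phi$ and $\Psi$ vanish up to $t_*$, and neither vanishes identically on any interval $(t_*,t_*+\eta)$. If $\dot{\bar\phi}(t_*)\ne0$, the same is true of the energy flux $J$.*

*Proof.* If the field is not rolling, then $\phi\equiv\phi_0$. The remaining equations evolve each shell separately, so the exterior is unchanged.

Otherwise, take the background as the second solution. With $r_1=r_*$ we have $\Delta=0$, so the observer sees no disturbance before $t_*$. Now take $r_1=r_*-\ell$. For small $\ell$ the solution is smooth on $\Lambda$, by local existence and continuous dependence about the background. Since $\max\Delta>0$, Eq. (18) gives $h>0$ for both kinds of record. The end of the record tends to $t_*$ as $\ell\to0$. Finally, $J=-\epsilon\Pi\Psi$, and $\Pi\ne0$ near $t_*$ when $\dot{\bar\phi}(t_*)\neq0$. ∎

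For the potential $V_0e^{-\lambda\phi}$ of Ref. [2] with $\lambda V_0\ne0$, the field always rolls. Every such patch then radiates, whether it later collapses or becomes a void.

A sharp boundary does not avoid this conclusion. Suppose the solution is smooth up to $r_*$ from inside and is matched there to the background for some time. Let $R,U,\Gamma,\phi,\Pi,\Psi$ be continuous, but allow $\rho$ and $\theta$ to jump. Take $r_o=r_*$, so that $\delta P=\delta Q=0$ on the boundary. For regular data, the formulas for $\delta\dot P$ and $\delta\ddot P$ in Sec. IV B force $\delta\theta_0(r_*)=0$. The proof then applies within $r\le r_*$ and gives $\Delta=0$ near the edge. So these classes of data contain no exact Swiss-cheese hole with a rolling field.

The dark energy need not be uniform on the initial slice. Case 2 gives the following precise form of the statement that almost all collapses radiate.

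**Corollary 2.** *On any comoving slice, including one at or after turnaround, fix the FLRW exterior data, the expansion profile $\theta_0(r)$, and any scalar data with timelike gradient. Among the solutions smooth on the corresponding regions $\Lambda$, at most one density profile on $[r_1,r_o]$ leaves the observer's record equal to that of the background.*

*Proof.* Two such solutions have $\delta\theta_0=0$ and $h=0$. ∎

### C. Amplitude of the wave front

Consider a compensated patch with uniform $\phi_0$, uniform $\Pi_0\ne0$ and arbitrary dust data. Normalize the background scale factor by $\bar a(0)=1$, and take $r_o>r_*$. Follow the outgoing ray from $r_*-\ell$, and let $\Delta_\ell$ be the maximum of $\Delta$ on $[r_*-\ell,r_*]$.

By the Lemma, the differences considered in Sec. IV B vanish ahead of the front and are $O(\Delta_\ell)$ in the strip behind it. For $t>C\ell$, dust lines and ingoing rays traced back from our ray cross the front within a time $O(\ell)$. Therefore $q$, the lower time derivatives of $\delta P$ and $\delta Q$, and $\partial_t^j\delta\mathbf z$ for $j\le2$ are all $O(\ell\Delta_\ell)$ there.

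In the difference of Eq. (4), the coefficient of $\delta P$ is $-H-(U+\Gamma)/R$. Each time derivative adds $-H$. Thus, for $t>C\ell$,

$$
(\partial_t+D)p=-\left[3H+\frac{U+\Gamma}R\right]p+O(\ell\Delta_\ell).
$$

Up to $O(\ell)$, the bracket is the derivative of $\ln(\bar a^4r)$ along the front. The interval $t\le C\ell$ changes $p$ by $O(\ell\Delta_\ell)$. Using Eq. (13) and $\partial_t^3\delta\phi=(p+q)/2$, we obtain at the arrival time $T$

$$
\partial_t^3(\phi-\bar\phi)(T,r_o)=\frac{\Pi_0\,r_*}{4\,r_o\,\bar a(T)^4}\Big[\rho_0-\bar\rho_0+2\theta_{0,r}\Big]_{r_*-\ell}+O(\ell\Delta_\ell). \tag{19}
$$

The amplitude falls as the inverse areal distance $1/(\bar a r_o)$, with one redshift factor for each time derivative. This is the behaviour of a radiation field. The leading term is the same for quintessence and phantom fields, and depends on the potential only through the background.

## VI. Conclusion

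The Vaidya matching of Ref. [2] gives no flux through the boundary, but its prediction of radiation holds in the Einstein-dust-scalar theory. Within spherical symmetry, no compensating layer can isolate a patch grown from an adiabatic primordial perturbation when the field rolls. The emitted wave distinguishes a rolling field from a cosmological constant, and its record at one place determines the primordial profile of all the shells seen.

The results have limits. They concern smooth solutions containing only dust and a scalar field. The lower bound in Eq. (18) involves time derivatives of the signal, and its constant depends on the solutions. It does not give the late-time luminosity or show that the wave is detectable. Corollary 2 does not exclude silence for specially tuned regular data. The non-spherical problem, which includes gravitational waves, remains open.

## Appendix: Existence of the solutions

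**Constraints.** Let $c_1,\dots,c_4$ be $X$ times the left side minus the right side of the four equations (5). Differentiating and using Eqs. (3) and (4) gives

$$
\begin{gathered}
\dot c_1=c_2,\qquad \dot c_3=\tfrac12Jc_1,\qquad \dot c_4=0,\\
\dot c_2=-\frac URc_2+\Big(\frac m{R^3}-\frac{\mathcal P}2\Big)c_1+\frac\Gamma Rc_3+\frac{RV_{,\phi}}2c_4 .
\end{gathered}\tag{A1}
$$

Equations (3) and (4) form a symmetric hyperbolic system. Regular data therefore have a unique local smooth development, and Eq. (A1) preserves the constraints.

**The singular system.** On a compact range of shells, extend $Y$ to a positive periodic function. In Eq. (9), replace $\mathsf M/\tau$ by $\mathsf M/(\tau+\eta)$ with $\eta>0$. The matrix $\mathsf M$ is constant and nonnegative, so this term has a favourable sign in every Sobolev energy estimate. The solutions thus exist on a common interval, with bounds independent of $\eta$.

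The components with $\mathsf M_{ii}>0$ vanish initially. An integrating factor shows that they are $O(\tau)$ uniformly, so $\mathbf v'$ is also uniformly bounded. A subsequence converges as $\eta\to0$ to a solution of Eq. (9). With $\mathbf G=\mathsf A\mathbf v_{,r}+\mathbf F$, this solution satisfies

$$
v_i(\tau)=v_i(0)+\tau\int_0^1\sigma^{\mathsf M_{ii}}G_i(\sigma\tau)\,d\sigma .
$$

Induction on the number of $\tau$ derivatives gives smoothness up to $\tau=0$. The $L^2$ estimate for a difference gives uniqueness within the domain of dependence.

**Constraints at the big bang.** We have $c_4=\phi_{,r}-x\chi$, which vanishes initially and hence always. Also $c_1=\tau^2\hat c$, where $\hat c=y_{,r}-x\Gamma$ vanishes initially. Further,

$$
c_3=\Gamma_{,r}-\frac{xy}2\left[\frac{12(1-e^{-\xi})}{\tau^2}+\frac{4\xi'}\tau+2\tau\alpha b+\tau^2b^2+K-\frac\epsilon2(\pi^2+\chi^2)-\tau^4V\right].
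$$

At $\tau=0$ this equals $-\tfrac12Y(20Z+\mathcal R/2)$, which vanishes for $Z=-\mathcal R/40$. In these variables Eq. (A1) reads

$$
\hat c''+\frac4\tau\hat c'=O(|\hat c|+|\hat c'|+|c_3|),\qquad c_3'=-\frac\epsilon2\pi\chi\,\hat c .
$$

Multiplying the first equation by $\tau^4$, integrating, and applying Gronwall's inequality gives $\hat c=c_3=0$. Then $c_2=\dot c_1=0$, and all the field equations hold.
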